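\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{property}[definition]{Property}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{hypothesis}{Hypothesis}

\renewcommand{\paragraph}[1]{\bigskip\noindent\textbf{#1}\;}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

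\title{Decomposition of Unitary Transformations\\ along their Causal Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The causal structure of a unitary transformation records which inputs can
  influence which outputs. Lorenz and Barrett conjectured that this structure
  can always be displayed by a circuit, provided that direct sums are allowed
  along the wires. We disprove their conjecture. We give an explicit unitary on
  eight qubits, with four inputs, four outputs and three no-influence
  constraints, such that no circuit for it displays the three constraints. This
  remains so when the gates are arbitrary finite-dimensional channels and may
  share entanglement, and the numbers of inputs, outputs and constraints are
  then the smallest possible. We also locate the failure exactly: in the
  presence of one unconstrained input and one unconstrained output, a causal
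  structure guarantees a decomposition into channels if and only if its
  bipartite graph has no induced cycle of length six or more. One direction is
  proved by canonical forms. For the other, we show that circuits of a fixed
  shape cannot follow the deformations of a cycle of reflections.
\end{abstract}

\tableofcontents
\bigskip

A unitary transformation with several inputs and outputs has a \emph{causal
structure}: a given input either can or cannot send a signal to a given output.
A circuit has a structure of the same kind, since a given input either is or is
not joined to a given output by a directed path. The absence of a path forbids
signalling, and one would like to know whether the absence of signalling can
always be explained in this way. For a single constraint the answer is
positive~\cite{esw,sw}. For several constraints and general channels it is
negative~\cite{bgnp}, but the counterexamples given there are not unitary.

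Lorenz and Barrett~\cite{lb} studied the unitary case. They observed that
ordinary circuits of unitary gates are not sufficient, and introduced
\emph{extended circuits}, whose wires may be correlated through direct sums.
Having decomposed a large class of unitaries in this language, they put forward
the following statement.

\begin{hypothesis}[Lorenz and Barrett]
  Every finite-dimensional unitary has an extended circuit in which an input is
  joined to an output by a path exactly when it influences that output.
\end{hypothesis}

Extended circuits have since been formalized as routed circuits~\cite{vkb}. Van
der Lugt and Lorenz~\cite{vdll} characterized the causal structures for which
ordinary unitary gates suffice, and Vanrietvelde, Mestoudjian and
Arrighi~\cite{vma} obtained routed decompositions of one-dimensional quantum
cellular automata. To our knowledge the hypothesis itself has remained open. We
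show that it is false.

\paragraph{Constraints and generators.}
The question has a parallel in Mimram's treatment of first-order
strategies~\cite{mimram}. These strategies are dependency relations, first
defined by a restriction on the allowed dependencies. He shows that the same
morphisms are obtained by composing elementary ones. His proof builds a
canonical diagram by induction, one dependency at a time, by copying a wire and
leading the copy to its destination.

We likewise compare two descriptions of quantum dependencies. The no-influence conditions are the
restriction, the gates are the generators, and the question is whether the two
descriptions agree. A quantum wire cannot be copied, but an algebra of operators
can be moved onto a wire of its own without disturbing the operators that
commute with it. With this substitute, an induction on canonical forms succeeds
whenever the causal structure has no long induced cycle
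(Theorem~\ref{thm:chordal}). The description by generators also provides the
obstruction in the presence of a cycle, because it tells us in which directions
a circuit can be deformed.

\paragraph{Cycles as obstructions.}
Let $e_1,\dots,e_4$ be the standard basis of $H=\C^4$. Put $\beta=\cos 1$ and
$\alpha=\gamma=(\sin 1)/\sqrt2$, and consider the orthonormal vectors
\begin{equation}\label{eq:example}
  w_1=(0,\alpha,\beta,\gamma),\qquad
  w_2=(-\alpha,0,\gamma,-\beta),\qquad
  w_3=(-\beta,-\gamma,0,\alpha).
\end{equation}
Take six more qubits $c_1,c_2,c_3,d_1,d_2,d_3$. Our unitary first applies to $H$
the reflections along $e_1,e_2,e_3$, controlled by $c_1,c_2,c_3$. It then
applies the reflections along $w_1,w_2,w_3$, controlled by $d_1,d_2,d_3$. The
inputs are $c_1$, $c_2$, $c_3$ and a fourth one holding everything else. The
outputs are $d_1$, $d_2$, $d_3$ and a fourth one holding everything else.

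Since $e_k$ is orthogonal to $w_k$, the corresponding reflections commute, and
$c_k$ does not influence $d_k$. We prove that every circuit for this unitary
nevertheless has a path from $c_k$ to $d_k$ for some $k$
(Corollary~\ref{cor:main}). The remaining influences between the $c_i$ and the
$d_j$ form a hexagon. Every longer cycle gives a similar example, and this
leads to the classification of Theorem~\ref{thm:classification}.

\section{Circuits and their dependencies}

\subsection{Causal structures}
All Hilbert spaces are complex, nonzero and finite-dimensional. An
\emph{algebra} on $H$ is a unital $*$-subalgebra of $\End(H)$. We omit tensor
products with identities when no confusion can arise.

Let $I$ and $J$ be finite sets and let
\[
  U\colon A=\bigotimes_{i\in I}A_i\longrightarrow B=\bigotimes_{j\in J}B_j
\]
be a unitary. We consider the following algebras on $A$:
\[
  \cA_i=\End(A_i)\otimes1,\qquad \cB_j=U^\dagger\,(\End(B_j)\otimes1)\,U .
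\]
The $\cA_i$ commute pairwise, and so do the $\cB_j$.

\begin{definition}
  The input $i$ \emph{influences} the output $j$ when $\cA_i$ and $\cB_j$ do not
  commute. The set of such pairs is the \emph{causal structure} of $U$. The
  unitary \emph{respects} a relation $G\subseteq I\times J$ when its causal
  structure is contained in $G$.
\end{definition}

This is the usual algebraic form of the signalling condition~\cite{sw,lb}. We
view $G$ as a bipartite graph on $I\sqcup J$ and write
$\Pa(j)=\{i:(i,j)\in G\}$. An input or output is \emph{unconstrained} when it is
adjacent to every vertex of the other side. We call $G$ \emph{chordal} when it
has no induced cycle of length at least six. Such graphs are usually called
chordal bipartite.

\subsection{Circuits}
A \emph{shape} is a finite directed acyclic multigraph, whose vertices are
called \emph{gates} and whose edges are called \emph{wires}, together with
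dangling input and output wires attached to gates. Every wire carries a Hilbert
space. A \emph{circuit} of this shape assigns to each gate $v$ a
\emph{contraction} $T_v$, that is a linear map of operator norm at most one,
from the tensor product of its incoming wires to that of its outgoing wires.
The empty tensor product is $\C$, so states and effects are gates. The
\emph{value} of the circuit is the composite of its gates, in any order
compatible with the graph.

Suppose that the inputs are indexed by $I$ and the outputs by $J$. For a gate
$v$, we write $I_v$ for the set of inputs attached to $v$ or to one of its
ancestors, and $J_v$ for the set of outputs attached to $v$ or to one of its
descendants.

\begin{definition}
  A \emph{decomposition of $U$ over $G$} is a circuit with value $U$ in which a
  directed path joins $i$ to $j$ only if $(i,j)\in G$. Equivalently,
  $I_v\times J_v\subseteq G$ for every gate $v$. The relation $G$ is
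  \emph{complete} when every unitary respecting $G$ has a decomposition over
  $G$.
\end{definition}

There is no bound on the number of gates or on the dimensions of the wires.

\subsection{Other kinds of circuits}
\label{sec:other}
We chose contractions because they cover the other notions of circuit in use.

\begin{lemma}\label{lem:channels}
  A unitary $U$ has a decomposition over $G$ if and only if the channel
  $\varrho\mapsto U\varrho U^\dagger$ is computed by a circuit of channels in
  which a path joins $i$ to $j$ only if $(i,j)\in G$.
\end{lemma}
\begin{proof}
  Given a circuit of channels, dilate each gate to an isometry with an
  additional outgoing wire. The composite isometry dilates a unitary channel, so
  it has the form $\psi\mapsto U\psi\otimes\omega$ for a unit vector $\omega$.
  Lead all the additional wires into a new gate $\bra\omega$. This gate has no
  outgoing wire and therefore creates no path to an output.

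  Conversely, complete each contraction $T_v$ to a family of Kraus operators of
  a channel. Then $U$ is one of the Kraus operators of the composite channel.
  Since $U^\dagger U=1$, all the others vanish.
\end{proof}

\begin{remark}\label{rem:routed}
  In an extended circuit~\cite{lb} or a routed unitary circuit~\cite{vkb}, each
  wire is a direct sum of sectors, and each gate is a unitary between spaces
  which are sums of tensor products of sectors. For instance, a gate may have
  target $\bigoplus_k X_k\otimes Y_k$, which is a subspace of
  $(\bigoplus_kX_k)\otimes(\bigoplus_kY_k)$. Extending every gate by zero gives
  a circuit of partial isometries with the same graph and the same value. The
  hypothesis of Lorenz and Barrett thus implies that every relation is complete.
\end{remark}

\section{Some algebraic structures}
We gather here the three ingredients of the proofs: an isometry which replaces
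copying, the posets on which our canonical circuits are built, and the
configurations of vectors which produce the counterexamples.

\subsection{Detaching an algebra}
A linear map $g\colon H\otimes E\to H\otimes E'$ can be written
$g=\sum_{a,b}g_{ab}\otimes\ket a\bra b$ in orthonormal bases of $E$ and $E'$. We
call the operators $g_{ab}$ its \emph{coefficients} on $H$. Two maps which share
only the system $H$ commute as soon as their coefficients commute.

\begin{lemma}\label{lem:detach}
  For every algebra $\cN$ on $H$, there are a Hilbert space $K$, an injective
  unital $*$-homomorphism $\rho\colon\cN\to\End(K)$ and an isometry
  $\delta\colon H\to H\otimes K$ with coefficients in $\cN$, such that
  \[
    \delta\,x=(1\otimes\rho(x))\,\delta\qquad(x\in\cN).
  \]
\end{lemma}
\begin{proof}
  Write $H=\bigoplus_\lambda K_\lambda\otimes H_\lambda$ with
  $\cN=\bigoplus_\lambda\End(K_\lambda)\otimes1$. Let
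  $K=\bigoplus_\lambda K_\lambda$ with the evident action $\rho$. Choose a unit
  vector $o_\lambda$ in each $K_\lambda$ and set
  \[
    \delta(\xi\otimes\eta)=(o_\lambda\otimes\eta)\otimes\xi
    \qquad(\xi\in K_\lambda,\ \eta\in H_\lambda).
  \]
  This is an isometry with the required intertwining property. Its coefficient
  along a basis vector $e\in K_\lambda$ is $\ket{o_\lambda}\bra e\otimes1$,
  which lies in $\cN$.
\end{proof}

When $\cN$ is commutative, $\delta$ copies the label $\lambda$, like the
comultiplication in~\cite{mimram}. When $\cN=\End(H)$, it moves the whole system
to the new wire.

If $g$ has coefficients in $\cN$, we write $\rho(g)\colon K\otimes E\to K\otimes
E'$ for the map obtained by applying $\rho$ to each coefficient. The maps $g$
and $\rho(g)$ are direct sums of the same blocks, up to multiplicity, so they
have the same norm. Moreover
\begin{equation}\label{eq:intertwine}
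  \delta\,g=\rho(g)\,\delta .
\end{equation}

\subsection{Dismantlable posets}
An element $v$ of a finite poset is \emph{removable} when there is a greatest
element $v^-$ strictly below it and a least element $v^+$ strictly above it. A
nonempty finite poset is \emph{dismantlable} when it is a chain, or when it has
a removable element whose removal leaves a dismantlable poset. The notion comes
from lattice theory~\cite{kr}. By induction, a dismantlable poset has a least
and a greatest element, and it remains dismantlable when a new greatest element
is adjoined.

We use the following classical property of chordal relations, whose matrices are
known as totally balanced matrices.

\begin{property}[\cite{bk,af}]\label{prop:nest}
  If $G\subseteq I\times J$ is chordal and $I$ is nonempty, there is $i\in I$
  such that the sets $\Pa(j)$ containing $i$ are totally ordered by inclusion.
\end{property}

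\begin{lemma}\label{lem:poset}
  If $G$ is chordal, there is a family $L$ of subsets of $I$ which is
  dismantlable under inclusion and contains $\emptyset$, $I$, all singletons and
  all the sets $\Pa(j)$.
\end{lemma}
\begin{proof}
  We proceed by induction on $|I|$, the empty case being clear. Choose $i$ as in
  Property~\ref{prop:nest}. The restriction of $G$ to $I\setminus\{i\}$ is
  chordal, so it has a family $L'$. The set $\{i\}$, the sets $\Pa(j)$
  containing $i$ and the set $I$ form a chain
  $F_1\subsetneq\dots\subsetneq F_s=I$. Each $F_p\setminus\{i\}$ belongs to
  $L'$. The family $L=L'\cup\{F_1,\dots,F_s\}$ contains all the required sets.

  For $p<s$, the element $F_p$ is removable in $L'\cup\{F_p,\dots,F_s\}$. Indeed,
  a member strictly contained in $F_p$ lies in $L'$, hence is contained in
  $F_p\setminus\{i\}$. A member strictly containing $F_p$ contains $i$, hence
  contains $F_{p+1}$. After removing $F_1,\dots,F_{s-1}$ in this order, we are
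  left with $L'$ and a new greatest element.
\end{proof}

\subsection{Napier cycles}
Let $m\geq6$ be even. Two elements of $\Z/m$ are \emph{adjacent} when they differ
by $\pm1$. The following configurations are classical in the geometry of
orthoschemes, see~\cite{imhof}.

\begin{definition}
  A \emph{Napier cycle} is a family $r=(r_k)_{k\in\Z/m}$ of unit vectors in
  $\R^{m-2}$ such that, for $k\neq l$, we have $\ip{r_k}{r_l}\neq0$ exactly when
  $k$ and $l$ are adjacent.
\end{definition}

We write $R_k=1-2\ket{r_k}\bra{r_k}$ for the reflection of $\C^{m-2}$ along
$r_k$. Reflections with non-adjacent indices commute. With the vectors
of~\eqref{eq:example}, the family $(e_1,w_3,e_2,w_1,e_3,w_2)$ is a Napier cycle
of length six, and $\ip{r_1}{r_2}=-\cos1$.

\begin{lemma}\label{lem:exist}
  For $0<t<1/2$, there is a Napier cycle of length $m$ with $\ip{r_1}{r_2}=t$.
\end{lemma}
\begin{proof}
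  The tridiagonal matrix $M$ of size $m-2$ with diagonal entries $1$ and
  neighbouring entries $t$ is positive definite, by diagonal dominance. Let
  $r_1,\dots,r_{m-2}$ be a basis of $\R^{m-2}$ with Gram matrix $M$. Let
  $r_{m-1}$ and $r_m$ be the vectors of the dual basis corresponding to
  $r_{m-2}$ and $r_1$ respectively, normalized to length one. Only the condition
  $\ip{r_{m-1}}{r_m}\neq0$ remains to be checked. This number is a positive
  multiple of the corner entry of $M^{-1}$, which is $\pm t^{m-3}/\det M$.
\end{proof}

\begin{lemma}\label{lem:generate}
  In a Napier cycle, $R_k$ belongs to the algebra generated by the $R_l$ with
  $l\notin\{k-1,k,k+1\}$.
\end{lemma}
\begin{proof}
  By symmetry we may suppose $k=1$, so that $3\leq l\leq m-1$. Suppose that
  $\sum_l\lambda_lr_l=0$. Taking inner products with $r_2,r_3,\dots,r_{m-2}$ in
  turn gives $\lambda_3=0$, $\lambda_4=0$, and so on. These $m-3$ vectors are
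  thus independent. They are orthogonal to $r_1$, so they span $r_1^\perp$. The
  positive operator $\sum_l\ket{r_l}\bra{r_l}$ belongs to the algebra in question
  and has range $r_1^\perp$. The projection onto $r_1^\perp$ is a polynomial in
  this operator, and hence so is $R_1$.
\end{proof}

\section{Canonical circuits}

\subsection{Circuits on a dismantlable poset}
Let $L$ be a finite poset. A \emph{system} on $L$ consists of a Hilbert space
$H$ and, for each $v\in L$, an algebra $\cN_v$ on $H$ and a contraction
\[
  g_v\colon H\otimes E_v\to H\otimes E'_v
\]
with coefficients in $\cN_v$. We require that $\cN_v$ and $\cN_w$ commute
whenever $v$ and $w$ are incomparable. The \emph{product} of the system is the
composite of the $g_v$ along a linear extension of $L$. It does not depend on
the extension, since any two are related by exchanges of consecutive
incomparable elements.

Read as a circuit, the product passes $H$ through all the gates and so joins
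incomparable elements by paths. The next lemma removes these paths.

\begin{lemma}\label{lem:canonical}
  If $L$ is dismantlable, the product of any system on $L$ is the value of a
  circuit with one gate for each element of $L$, in which
  \begin{enumerate}
  \item a wire goes from $v$ to $w$ only if $v<w$,
  \item $E_v$ enters and $E'_v$ leaves at the gate $v$,
  \item $H$ enters at the least element and leaves at the greatest element.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We proceed by induction on $|L|$. If $L$ is a chain, we pass $H$ along it.
  Otherwise, let $v$ be a removable element such that $L'=L\setminus\{v\}$ is
  dismantlable. Let $K$, $\rho$ and $\delta$ be given by Lemma~\ref{lem:detach}
  for $\cN_v$.

  We define a system on $L'$ by changing the data at $v^-$ and $v^+$ only:
  \begin{align*}
    \delta\,g_{v^-}&\colon H\otimes E_{v^-}\to H\otimes(E'_{v^-}\otimes K),\\
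    g_{v^+}\,\delta^\dagger&\colon H\otimes(E_{v^+}\otimes K)\to H\otimes E'_{v^+}.
  \end{align*}
  The new algebra at $v^\pm$ is generated by $\cN_{v^\pm}$ and $\cN_v$. To check
  the commutation condition, let $w\in L'$ be incomparable with $v^-$. Then $w$
  is incomparable with $v$, because $w>v$ would give $w>v^-$ and $w<v$ would give
  $w\leq v^-$. Also $w\neq v^+$, so the algebra at $w$ is unchanged, and it
  commutes with both $\cN_{v^-}$ and $\cN_v$. The case of $v^+$ is symmetric.

  The induction hypothesis gives a circuit for the new system, with an output
  $K$ at $v^-$ and an input $K$ at $v^+$. Add the gate $\rho(g_v)$ at $v$, reading
  the former wire and feeding the latter. The three conditions hold, and in
  particular the graph is acyclic.

  It remains to compute the value. The poset $L'$ is the disjoint union of the
  elements $w\leq v^-$, those incomparable with $v$, and those with $w\geq v^+$.
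  Let $P$, $M$ and $Q$ be the products of the original maps $g_w$ over these three
  sets. The original system has product $Qg_vMP$. The new one has product
  $Q\delta^\dagger M\delta P$, where $\delta$ creates the output $K$ and
  $\delta^\dagger$ consumes the input $K$.

  Joining an output to an input through a gate amounts to summing over indices
  of the value, so the result can be computed from this expression. The
  coefficients of $M$ commute with $\cN_v$, hence $M\delta=\delta M$.
  By~\eqref{eq:intertwine}, the value of the final circuit is
  \[
    Q\,\delta^\dagger\rho(g_v)\,M\,\delta\,P
    =Q\,\delta^\dagger\rho(g_v)\,\delta\,M\,P
    =Q\,g_v\,M\,P. \qedhere
  \]
\end{proof}

\subsection{Chordal relations}
To turn a unitary into a system, we write it as a product of conjugated swaps.
This device is due to Arrighi, Nesme and Werner~\cite{anw}.

\begin{theorem}\label{thm:chordal}
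  Every chordal relation is complete.
\end{theorem}
\begin{proof}
  Let $U$ respect a chordal relation $G$. Put $H=A$, and take new copies
  $\tilde A_i$ of the $A_i$ and $\tilde B_j$ of the $B_j$. Let $s_i$ be the unitary
  of $H\otimes\tilde A_i$ exchanging $A_i$ with its copy. Let $s_j$ be the unitary
  of $H\otimes\tilde B_j$ which applies $U$, exchanges $B_j$ with its copy and
  applies $U^\dagger$. The coefficients of $s_i$ lie in $\cA_i$ and those of $s_j$
  lie in $\cB_j$.

  Take $L$ from Lemma~\ref{lem:poset}. Place $s_i$ at $\{i\}$ and $s_j$ at
  $\Pa(j)$. For $F\in L$, let $g_F$ be the composite of the maps placed at $F$,
  the input map being applied first. Let $\cN_F$ be generated by the corresponding
  algebras. If $\{i\}$ and $\Pa(j)$ are incomparable, then $(i,j)\notin G$, so
  $\cA_i$ and $\cB_j$ commute. We thus have a system on $L$. In its product, $s_i$
  is applied before $s_j$ whenever $(i,j)\in G$, and they commute otherwise. The
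  product is therefore $\prod_js_j\prod_is_i$.

  Choose product unit vectors $a=\bigotimes_i a_i$ in $A$ and
  $b=\bigotimes_j b_j$ in $B$. On $H\otimes\tilde A\otimes\tilde B$, the product
  acts by
  \[
    a\otimes\psi\otimes b\ \longmapsto\ \psi\otimes a\otimes b
    \ \longmapsto\ U^\dagger b\otimes a\otimes U\psi .
  \]
  In the circuit of Lemma~\ref{lem:canonical}, close the input $H$ with the state
  $a$ and each input $\tilde B_j$ with $b_j$. Close the output $H$ with the effect
  $\bra{b}U$ and each output $\tilde A_i$ with $\bra{a_i}$. The resulting circuit
  has value $U$. A path from the input $\tilde A_i$ to the output $\tilde B_j$
  forces $\{i\}\subseteq\Pa(j)$.
\end{proof}

\subsection{Relations with three inputs}
Decompositions of unitaries with few inputs or outputs are studied in~\cite{lb}.
We include a short proof of the statement that we need for the minimality of our
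example. It rests on the commutation argument of Bravyi and Vyalyi~\cite{bv}.

\begin{proposition}\label{prop:three}
  If $|I|\leq3$ or $|J|\leq3$, every relation $G\subseteq I\times J$ is complete.
\end{proposition}
\begin{proof}
  Taking adjoints exchanges inputs and outputs, so we suppose $|I|\leq3$. For
  $F\subseteq I$, let $B_F$ be the tensor product of the $B_j$ with $\Pa(j)=F$,
  and let $\cB_F$ be the corresponding algebra. It acts on
  $\bigotimes_{i\in F}A_i$. Below, $F$ ranges over proper subsets of $I$.

  For $i\in F$, let $\cS_{i,F}$ be the algebra generated by the coefficients on
  $A_i$ of the elements of $\cB_F$. Then
  $\cB_F\subseteq\bigotimes_{i\in F}\cS_{i,F}$. Two distinct proper subsets $F$ and
  $F'$ containing $i$ meet only in $i$. Expanding the commutator of an element of
  $\cB_F$ and an element of $\cB_{F'}$ in bases of the other factors shows that
  $\cS_{i,F}$ and $\cS_{i,F'}$ commute. Let $K_{i,F}$, $\rho_{i,F}$ and
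  $\delta_{i,F}$ be given by Lemma~\ref{lem:detach}, and let $\Delta$ be the
  composite of all the $\delta_{i,F}$. We have $\Delta x=\rho_{i,F}(x)\Delta$ for
  $x\in\cS_{i,F}$.

  Let $s_F$ be the conjugated swap of $B_F$ with a copy, as in the previous proof,
  and choose a unit vector $b_F$ in $B_F$. The circuit has three layers.
  \begin{enumerate}
  \item The gate $i$ applies the $\delta_{i,F}$. It sends $K_{i,F}$ to the gate $F$
    and $A_i$ to the last gate.
  \item The gate $F$ prepares the copy of $B_F$ in the state $b_F$ and applies
    $(\bigotimes_{i\in F}\rho_{i,F})(s_F)$. It outputs the copy and sends the
    $K_{i,F}$ to the last gate.
  \item The last gate applies $\Delta^\dagger$, then $U$, then the effects
    $\bra{b_F}$, and outputs $B_I$.
  \end{enumerate}
  The intertwining relations show that the state after $\Delta^\dagger$ is the one
  obtained by applying the $s_F$ directly. The value is thus $U$, and all paths
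  are allowed by $G$.
\end{proof}

\section{Unitaries without a decomposition}

\subsection{The unitary of a Napier cycle}
Let $m\geq6$ be even. We write $C_m^+$ for the following relation. Its inputs are
the odd elements of $\Z/m$ and an input $*$. Its outputs are the even elements of
$\Z/m$ and an output $*$. The two vertices $*$ are unconstrained, and an odd $k$
is related to an even $l$ exactly when they are adjacent.

Fix a Napier cycle $r$ and put $H=\C^{m-2}$. For each $k\in\Z/m$, take a qubit
$Q_k$ with Pauli operators $X_k$ and $Z_k$, and define on
$\bigotimes_kQ_k\otimes H$ the unitaries
\[
  \Lambda_k=\ket0\bra0_k\otimes1+\ket1\bra1_k\otimes R_k,\qquad
  V=\prod_{k\text{ odd}}\Lambda_k,\qquad
  W=\prod_{k\text{ even}}\Lambda_k .
\]
The factors of each product commute.

\begin{definition}
  The \emph{unitary of $r$} is $U_r=WV$. Its input $k$ is $Q_k$ for $k$ odd, and
  its input $*$ consists of $H$ and the even qubits. Its output $k$ is $Q_k$ for
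  $k$ even, and its output $*$ consists of $H$ and the odd qubits.
\end{definition}

Put $x_k=X_k$ for $k$ odd and $x_k=U_r^\dagger X_kU_r$ for $k$ even. The algebra
$\cA_k$ or $\cB_k$, according to the parity of $k$, is generated by $x_k$ and
$Z_k$. Since $\Lambda_kX_k\Lambda_k=X_kR_k$, we have for both parities
\begin{equation}\label{eq:middle}
  Vx_kV^\dagger=X_kR_k,\qquad VZ_kV^\dagger=Z_k .
\end{equation}

\begin{lemma}\label{lem:respects}
  The unitary $U_r$ respects $C_m^+$.
\end{lemma}
\begin{proof}
  If $k$ and $l$ are distinct and not adjacent, then $X_kR_k$ and $Z_k$ commute
  with $X_lR_l$ and $Z_l$. We conclude by~\eqref{eq:middle}.
\end{proof}

\subsection{Deformations of circuits}
We shall prove that circuits of a fixed shape cannot vary the angle between $r_1$
and $r_2$, and deduce that its cosine is algebraic.

The scheme of this argument, infinitesimal rigidity followed by real algebraic
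geometry, is not ours. We recall it from recent work on the impossibility of
exact non-local quantum computation with finite entanglement, for which we are
unable to give a precise reference. That problem concerns one fixed circuit
shape in which both inputs reach both outputs, so it involves no causal
constraint. Here we must exclude every shape allowed by the causal structure,
and this is the role of Lemma~\ref{lem:generate}.

\begin{lemma}\label{lem:variation}
  Consider a continuously differentiable family of circuits of a fixed shape,
  whose value $U(t)$ is unitary for all $t$. For each $t$ we can write
  \[
    U^\dagger\dot U=\sum_vh_v,
  \]
  where the sum ranges over gates, and $h_v$ commutes with $\cA_i$ for all
  $i\notin I_v$ and with $\cB_j$ for all $j\notin J_v$.
\end{lemma}
\begin{proof}
  We begin with an observation. Suppose that $U=T''T'$, where $T'$ and $T''$ are
  contractions. For every $\psi$ we have
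  $\|\psi\|=\|T''T'\psi\|\leq\|T'\psi\|\leq\|\psi\|$. The positive operator
  $1-T''^\dagger T''$ therefore vanishes on $T'\psi$, which gives
  \begin{equation}\label{eq:saturate}
    T''^\dagger U=T' .
  \end{equation}

  Let $D_v$ be the linear map obtained from the circuit by replacing $T_v$ with
  $\dot T_v$. By the product rule, $\dot U=\sum_vD_v$. We set $h_v=U^\dagger D_v$.

  Compose first the gate $v$ and its ancestors, and then all other gates. This
  gives $U=T''(S\otimes1)$ and $D_v=T''(S_v\otimes1)$, where $S$ and $S_v$ have
  source $\bigotimes_{i\in I_v}A_i$, the identity acts on the other inputs, and
  $S$ and $T''$ are contractions. By~\eqref{eq:saturate},
  \[
    h_v=(T''^\dagger U)^\dagger(S_v\otimes1)=S^\dagger S_v\otimes1 .
  \]
  Hence $h_v$ commutes with $\cA_i$ for $i\notin I_v$.

  The same argument for the adjoint circuit shows that $UD_v^\dagger$ acts only on
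  the outputs in $J_v$. So does its adjoint $D_vU^\dagger=Uh_vU^\dagger$. Hence
  $h_v$ commutes with $\cB_j$ for $j\notin J_v$.
\end{proof}

We follow the angle through the function $f(r)=\tr\big((x_1x_2)^2\big)$. If
$c=\ip{r_1}{r_2}=\cos\theta$, then $R_1R_2$ is a rotation of angle $\pm2\theta$
in a plane. By~\eqref{eq:middle},
\begin{equation}\label{eq:f}
  f(r)=2^m(m-4+2\cos4\theta)=2^m\big(m-2-16c^2(1-c^2)\big).
\end{equation}

\begin{lemma}\label{lem:rigid}
  Let $r(t)$ be a continuously differentiable family of Napier cycles. Suppose
  that the $U_{r(t)}$ have decompositions over $C_m^+$ which share a shape and
  are continuously differentiable in $t$. Then $f(r(t))$ has derivative zero.
\end{lemma}
\begin{proof}
  Write $U=U_{r(t)}$ and $h=U^\dagger\dot U$. The operator $x_1$ is constant, and
  $\dot x_2=x_2h-hx_2$. Hence
  \[
    \dot f=2\tr(x_1x_2x_1\dot x_2)=2\tr(hY),\qquad Y=(x_1x_2)^2-(x_2x_1)^2 .
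  \]
  By Lemma~\ref{lem:variation}, it suffices to show that $\tr(h_vY)=0$ for each
  gate $v$.

  By~\eqref{eq:middle}, we have $VYV^\dagger=1\otimes Y_0$ with
  $Y_0=(R_1R_2)^2-(R_2R_1)^2$. Let $\bar h\in\End(H)$ be the partial trace of
  $Vh_vV^\dagger$ over all the qubits, so that
  \[
    \tr(h_vY)=\tr(\bar hY_0).
  \]
  We have $R_1Y_0R_1=R_2Y_0R_2=-Y_0$. The trace therefore vanishes as soon as
  $\bar h$ commutes with $R_1$ or with $R_2$, and we show that this is always so.

  Let $N\subseteq\Z/m$ consist of the elements of $I_v$ and $J_v$ other than $*$.
  For $l\notin N$, the operator $h_v$ commutes with $x_l$, so $Vh_vV^\dagger$ is
  invariant under conjugation by $X_lR_l$. Taking the partial trace shows that
  $\bar h$ commutes with $R_l$. If $1\notin N$ or $2\notin N$, we are done.

  Suppose that $1\in I_v$ and $2\in J_v$. Since $I_v\times J_v\subseteq C_m^+$,
  every odd element of $N$ is adjacent to every even element of $N$. Hence
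  $N\subseteq\{0,1,2,3\}$. As $m\geq6$, the elements $0$ and $3$ are not adjacent,
  so $N$ is contained in $\{0,1,2\}$ or in $\{1,2,3\}$. By
  Lemma~\ref{lem:generate}, $\bar h$ commutes with $R_1$ in the first case and
  with $R_2$ in the second.
\end{proof}

\subsection{The counterexample}
We use two standard facts of real algebraic geometry: the Tarski--Seidenberg
theorem, and the existence of semialgebraic sections, which are piecewise
continuously differentiable.

\begin{property}[\cite{bcr,vdd}]\label{prop:semialg}
  Let $\cZ\subseteq\R^n$ be defined by a first-order formula over the ordered
  field $\R$ with rational coefficients, and let $f$ be a polynomial with rational
  coefficients.
  \begin{enumerate}
  \item The set $f(\cZ)$ is a finite union of algebraic numbers and open
    intervals.
  \item If $f(\cZ)$ contains a nonempty open interval, then on some nonempty open
    subinterval there is a continuously differentiable map $\sigma$ into $\cZ$
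    with $f(\sigma(t))=t$.
  \end{enumerate}
\end{property}

\begin{theorem}\label{thm:algebraic}
  If the unitary of a Napier cycle $r$ has a decomposition over $C_m^+$, then
  $\ip{r_1}{r_2}$ is an algebraic number.
\end{theorem}
\begin{proof}
  Fix the shape of the given decomposition, including the dimensions of its
  wires. Let $\cZ$ be the set of pairs consisting of a Napier cycle $r'$ and a
  circuit of this shape with value $U_{r'}$. Use as coordinates the entries of
  $r'$ and the real and imaginary parts of the entries of the gates. Being a
  Napier cycle and being a contraction are first-order conditions with rational
  coefficients. The equation on the value is polynomial with rational
  coefficients, and so is the function~\eqref{eq:f}.

  If $f(\cZ)$ contained an interval, Property~\ref{prop:semialg} would give a path
  in $\cZ$ along which $f$ has derivative $1$, contradicting Lemma~\ref{lem:rigid}.
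  Thus $f(\cZ)$ is a finite set of algebraic numbers. It contains $f(r)$, and
  \eqref{eq:f} shows that $\ip{r_1}{r_2}$ is algebraic.
\end{proof}

\begin{corollary}\label{cor:main}
  Every finite-dimensional circuit for the eight-qubit unitary defined
  by~\eqref{eq:example}, whether made of channels or extended in the sense of
  Lorenz and Barrett, has a path from $c_k$ to $d_k$ for some $k$, although $c_k$
  does not influence $d_k$. In particular, the hypothesis of Lorenz and Barrett
  is false.
\end{corollary}
\begin{proof}
  This unitary is $U_r$ for $r=(e_1,w_3,e_2,w_1,e_3,w_2)$, and the three pairs
  $(c_k,d_k)$ are those missing from $C_6^+$. The number $\ip{r_1}{r_2}=-\cos1$ is
  transcendental by Lindemann's theorem. We conclude by Lemma~\ref{lem:respects},
  Theorem~\ref{thm:algebraic}, Lemma~\ref{lem:channels} and
  Remark~\ref{rem:routed}.
\end{proof}

\begin{remark}
  No relation with fewer inputs or fewer outputs is incomplete, by
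  Proposition~\ref{prop:three}. A relation with at most two missing pairs is
  chordal, so three constraints are also necessary, by Theorem~\ref{thm:chordal}.
\end{remark}

\subsection{A characterization of complete relations}

\begin{lemma}\label{lem:induced}
  If $G$ has an induced subgraph isomorphic to some $C_m^+$, with inputs sent to
  inputs, then some unitary with causal structure exactly $G$ has no
  decomposition over $G$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:exist}, there is a Napier cycle $r$ of length $m$ with
  $\ip{r_1}{r_2}=1/\pi$. Place $U_r$ on the induced subgraph. For every
  $(i,j)\in G$, add in parallel an identity on one qubit from the input $i$ to the
  output $j$. The resulting unitary has causal structure exactly $G$. If it had a
  decomposition over $G$, closing the added qubits with $\ket0$ and $\bra0$ would
  give a decomposition of $U_r$ over $C_m^+$. This contradicts
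  Theorem~\ref{thm:algebraic}.
\end{proof}

\begin{theorem}\label{thm:classification}
  Let $G$ have an unconstrained input and an unconstrained output. The following
  are equivalent:
  \begin{enumerate}
  \item $G$ is complete,
  \item every unitary with causal structure exactly $G$ has a decomposition
    over $G$,
  \item $G$ has no induced cycle of length six or more.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:chordal} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is
  immediate. Suppose that $G$ has an induced cycle of length $m\geq6$. Each vertex
  of this cycle is non-adjacent to some vertex of the other side, so the two
  unconstrained vertices are not on it. Together with the cycle they induce
  $C_m^+$, and (2) fails by Lemma~\ref{lem:induced}.
\end{proof}

An unconstrained input and output represent an environment on which nothing is
assumed. Adjoining them to a relation creates no long induced cycle, so the
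theorem can be restated for arbitrary relations.

\begin{corollary}
  A relation is complete after an unconstrained input and an unconstrained output
  have been adjoined if and only if it is chordal.
\end{corollary}

\section{Conclusion}
We have compared two descriptions of causal constraints on unitaries, one by
no-influence conditions and one by generating circuits. They differ, already for
four inputs and four outputs, and this refutes the hypothesis of Lorenz and
Barrett. In the presence of an environment, they agree exactly for chordal
relations.

\bigskip

Three questions are not settled here. First, the circuits of
Theorem~\ref{thm:chordal} use ancillas. We have not shown that they can be turned
into routed unitary circuits, although our negative results do apply to those.

Second, Theorem~\ref{thm:classification} needs its hypothesis on unconstrained
vertices, since the bare hexagon is complete by Proposition~\ref{prop:three}. For
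a general relation, Theorem~\ref{thm:chordal} gives a sufficient condition and
Lemma~\ref{lem:induced} a necessary one, and there is a gap between them.

Finally, our obstruction concerns exact circuits of finite dimension, which is
the setting of the hypothesis. By compactness, our example lies at a positive
distance from the values of the circuits of any one allowed shape, but we have no
bound that is uniform in the shape. We do not know whether every unitary is a
limit of circuits of channels which respect its causal structure.

\end{document}
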